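\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{noitemsep,topsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\mrd}{\,\mathrm{d}}
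\newcommand{\sfp}{\mathsf{p}}
\newcommand{\sfd}{\mathsf{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dv}{div}

\title{Renormalisation of subcritical non-linear heat equations\\ with random initial data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that subcritical non-linear heat equations on the torus are locally well-posed for random initial data once a deterministic counterterm is added to the data. The non-linearity need not be polynomial or odd, and the field need not be stationary, symmetric or Gaussian. For Gaussian fields, our hypothesis on the field is necessary as well as sufficient. For the Gaussian free field and any polynomial non-linearity, we determine exactly the subcritical dimensions in which renormalisation is possible. The results extend the well-posedness theorems of \cite{CM24,CM26}.
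\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $E$ be a finite-dimensional Euclidean space and let $\T^n=\R^n/\Z^n$ with $n\ge1$. This article concerns the equation
\begin{equation}\label{eq:A}
\partial_tA=\Delta A+F(t,x,A,DA)+\dv H(A)\qquad\text{on }(0,T]\times\T^n
\end{equation}
for an $E$-valued function $A$, started from a random distribution $X$. Here $DA$ is the spatial gradient and $H\colon E\to E^n$ is a quadratic form. The last term is kept apart from $F$ only to reach the optimal range when $n=1$, and one may take $H=0$ on a first reading. We fix $\chi\in\CC_c^\infty(\R^n)$ with $\int\chi=1$ and, for $\e\in(0,1]$, set $\chi^\e=\e^{-n}\chi(\cdot/\e)$ and $X^\e=\chi^\e*X$.

Chevyrev and Mirsajjadi \cite{CM24} proved that the solutions started from $X^\e$ converge when the non-linearity is $A\,DA+A^3$ plus lower order terms, $n\ge2$, and $X$ is a stationary Gaussian field with even covariance, no more singular than the Gaussian free field (GFF) in some fractional dimension $d<4$. In \cite{CM26} they treated leading terms $A^kDA+A^{2k+1}$ and stationary fields with a spectral gap. Both works need a parity symmetry, shared by the law of $X$ and the leading terms, which makes the divergent expectations vanish. A footnote in \cite[Sec.~1]{CM24} anticipates that other polynomials may call for renormalisation. We show that a deterministic counterterm in the initial condition suffices in general, and we identify when no such counterterm exists.

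Write $\CP_t=e^{t\Delta}$ and $\br{f}_t=|f|+t^{1/2}|Df|$, which is a function on $\T^n$. Solutions are measured by
\[
\|A\|_{\gamma;T}=\sup_{0<t\le T}t^{\gamma/2}|\br{A_t}_t|_\infty\;,
\]
and perturbations of the data by the norm of Besov--Morrey type
\[
|h|_{a,k}=\sup_{0<s\le1}\big\{s^{a/2}|\CP_sh|_\infty+s^{k/2}|\CP_sh|_{\CM^a}\big\}\;,\qquad
|f|_{\CM^a}=\sup_{0<r\le1}r^{a/2}\big|\CP_r|f|\big|_\infty\;.
\]
Our assumptions involve two exponents, $\alpha\in(0,2)$ and $\kappa\in[0,\alpha]$. For a Gaussian field, $-\alpha$ is the regularity of the samples and $-\kappa$ is that of the Cameron--Martin space.

\begin{assumption}\label{ass:X}
$X$ is a random $E$-valued distribution on $\T^n$ whose evaluations $X(\phi)$ are centred and square integrable. For every $\theta>0$ there is $K>0$ such that
\begin{equation}\label{eq:SG}
\Var f(X)\le K\,\E|f'(X)|_\theta^2\;,\qquad
|f'(X)|_\theta=\sup\{|f'(X)h|:|h|_{\alpha+\theta,\kappa+\theta}\le1\}\;,
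\end{equation}
whenever $f$ is a smooth Lipschitz function of finitely many evaluations.
\end{assumption}

This holds with $\kappa=0$ for every centred Gaussian field, stationary or not, whose covariance is $O(|x-y|^{-2\alpha})$ with $2\alpha<n$. It holds for the GFF in dimension $d\in(2,6)$ with $\alpha=(d-2)/2$ and $\kappa=(\alpha-n/2)_+$. It also follows from the spectral gap inequality of \cite{CM26}. See Appendix~\ref{app}.

\begin{assumption}\label{ass:F}
The map $F\colon(0,1]\times\T^n\times E\times E^n\to E$ is continuous, together with its first two derivatives in the last two variables. There are $\beta>\alpha$ and $\delta>\kappa$ such that $|F(t,x,0,0)|\lesssim t^{\delta/2-1}$ and such that the first and second derivatives of
\begin{equation}\label{eq:rescaled}
(u,\sfp)\mapsto t^{1+\beta/2}F\big(t,x,t^{-\beta/2}u,t^{-(\beta+1)/2}\sfp\big)
\end{equation}
are $O(t^{\delta/2})$ on the unit ball, uniformly in $x$. If $\alpha\ge1$, then $H=0$.
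\end{assumption}

For $\kappa=0$ this expresses subcriticality: the non-linearity disappears when one zooms in on a field of regularity $-\alpha$. Define the \emph{gap} of a monomial of degree $q$ in $(A,DA)$ with $l$ gradient factors as $2-l-(q-1)\alpha$. A polynomial is \emph{subcritical} if all its gaps are positive, and it satisfies Assumption~\ref{ass:F} if they all exceed $\kappa$. The assumption also covers $|A|^q$ for real $q\ge2$ with $2-(q-1)\alpha>\kappa$. The restriction $\alpha<2$ costs nothing for autonomous equations, because the bounds with $\beta>2$ force $F$ to be affine.

\begin{theorem}\label{thm:main}
Under Assumptions~\ref{ass:X} and~\ref{ass:F}, there exist deterministic $c_\e\in\CC(\T^n,E)$ and deterministic space-time functions $\mu^\e,\mu$ with the following property. Let $y_\e\to y$ be any bounded deterministic family in $\CC(\T^n,E)$, for example $y_\e=0$. Then there is a random time $T\in(0,1]$, with $\E T^{-p}<\infty$ for all $p<\infty$, such that the solutions $A^\e$ of \eqref{eq:A} with
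\[
A^\e_0=X^\e+c_\e+y_\e
\]
exist on $(0,T]$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{a} There is a solution $A$ of \eqref{eq:A} on $(0,T]$ such that, for all $\gamma>\alpha$,
\[
\|A^\e-A\|_{\gamma;T}+\sup_{0<t\le T}|(A^\e_t-\mu^\e_t)-(A_t-\mu_t)|_{\CC^{-\gamma}}\to0\qquad\text{as }\e\downarrow0\;,
\]
almost surely (a.s.) and in $L^p(\PP)$ for all $p<\infty$. Moreover, a.s.\ $A_t-\mu_t\to X+y$ in $\CC^{-\gamma}$ as $t\downarrow0$.
\item\label{b} For any two mollifiers, the counterterms can be chosen so that the limits agree.
\item\label{c} If $X$ is stationary and $F$ does not depend on $x$, then $c_\e$ and $\mu^\e_t$ are constant in space.
\item\label{d} In the setting of \ref{c}, suppose that for some $\sigma\in\{\pm1\}$ each $X^\e$ has the law of $-X^\e(\sigma\,\cdot)$, that $H=0$ if $\sigma=1$, and that for some $\theta>0$
\begin{equation}\label{eq:odd}
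|F(t,u,\sfp)+F(t,-u,-\sigma\sfp)|\lesssim t^{\theta-1}\qquad\text{whenever }t^\beta|u|^2+t^{\beta+1}|\sfp|^2\le1\;.
\end{equation}
Then one can take $c_\e=0$ and $\mu^\e=\mu=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
The main theorem of \cite{CM24} is the case $\alpha=(d-2)/2<\beta<1$, $\kappa=0$, $\sigma=-1$ of \ref{d}. The main theorem of \cite{CM26} is the case $\alpha<\beta<1/k$, $\kappa=0$. In both, the leading terms cancel in \eqref{eq:odd} and each lower order term is $O(t^{\theta-1})$. (If the leading terms vanish, \cite{CM26} assumes no symmetry. Then $F$ itself is $O(t^{\theta-1})$, and the last step in the proof of \ref{d} applies directly.)
\end{remark}

To state that Theorem~\ref{thm:main} is sharp, we keep only a weak part of its conclusion.

\begin{definition}\label{def:ren}
Given $\alpha$, we call \eqref{eq:A} \emph{renormalisable} for $X$ if there are deterministic $c_\e\in\CC(\T^n,E)$ and a random $T>0$ such that the solutions started from $X^\e+c_\e$ exist on $(0,T]$ and converge in probability in $\|\cdot\|_{\gamma;T}$ for all $\gamma>\alpha$.
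\end{definition}

No bound on $c_\e$ is imposed here. First, among Gaussian fields, Assumption~\ref{ass:X} cannot be weakened.

\begin{theorem}\label{thm:field}
For a centred Gaussian distribution $X$, the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item The Cameron--Martin unit ball of $X$ is bounded in $|\cdot|_{\alpha+\theta,\kappa+\theta}$ for all $\theta>0$.
\item $X$ satisfies Assumption~\ref{ass:X}.
\item Every equation on $E\oplus\R$ which satisfies Assumption~\ref{ass:F} is renormalisable for $(X,0)$.
\end{enumerate}
\end{theorem}

Second, for the GFF, Theorem~\ref{thm:main} is optimal for each individual subcritical polynomial.

\begin{theorem}\label{thm:poly}
Let $X$ be the GFF on $\T^n$ in dimension $d>2$ and let $\alpha=(d-2)/2$. Let $F(A,DA)$ be a subcritical polynomial which is not affine, and let $m\ge0$ be the degree of $F(\cdot,0)$. Then $\partial_tA=\Delta A+F(A,DA)$ is renormalisable for $X$ if and only if
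\begin{enumerate}[label=(\roman*)]
\item $m(d-2)<n+4$, and
\item $d<7/2$ in the case that $n=1$ and the part of $F$ bilinear in $(A,\partial_xA)$ is not symmetric.
\end{enumerate}
Under these conditions Theorem~\ref{thm:main} applies, with constant counterterms.
\end{theorem}

Thus, for $n\ge4$, every subcritical polynomial equation is renormalisable. For $n\le3$, scaling predicts the wrong threshold for exactly six types of terms:
\begin{center}
\begin{tabular}{l|cccc|c|c}
$n$ & \multicolumn{4}{c|}{$1$} & $2$ & $3$\\
term & $A\,\partial_xA$, not symmetric & $A^2$ & $A^3$ & $A^4$ & $A^2$ & $A^2$\\ \hline
critical value of $d$ & $4$ & $6$ & $4$ & $10/3$ & $6$ & $6$\\
threshold in Theorem~\ref{thm:poly} & $7/2$ & $9/2$ & $11/3$ & $13/4$ & $5$ & $11/2$
\end{tabular}
\end{center}
Third, neither the counterterm nor subcriticality can be dropped.

\begin{proposition}\label{prop:needed}
Let $X$ be the GFF in dimension $d$ and let $\alpha=(d-2)/2$.
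\begin{enumerate}[label=(\alph*)]
\item Let $E=\R$ and $F=A^m$ with $m$ even and $4/m\le d-2<\min\{4/(m-1),(n+4)/m\}$. Then every family of constants $c_\e$ as in Definition~\ref{def:ren} tends to $-\infty$.
\item Let $E=\R^2$, $F(u^{(1)},u^{(2)})=(0,(u^{(1)})^3)$ and $d=4$. Then the equation is not renormalisable.
\end{enumerate}
\end{proposition}

For example, $\partial_tA=\Delta A+A^2$ on $\T^2$ or $\T^3$ can be started from white noise (for which $d=n+2$) after subtracting a diverging constant, and not without doing so. We do not treat non-linearities which are merely Lipschitz, nor critical equations with special structure.

\subsection{Method of proof}

We use no Picard expansion. In Section~\ref{sec:det} we cut off the non-linearity where the solution exceeds $t^{-\beta/2}$. The truncated equation is globally Lipschitz, and its linearisation obeys the estimates of the heat flow, uniformly in the data.

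In Section~\ref{sec:prob} we apply \eqref{eq:SG} to the truncated solution itself, which controls its fluctuations. This leaves the mean. It solves a heat equation whose source may fail to be integrable at $t=0$, and the counterterm is chosen so that the divergent part of this source is integrated backwards from a fixed positive time. The resulting bound $t^{-\gamma/2}$, $\gamma<\beta$, shows that the cut-off is inactive for short times (Section~\ref{sec:main}).

Section~\ref{sec:sharp} contains the negative results. For Theorem~\ref{thm:poly}, we show by Gaussian integration by parts that, beyond the threshold, the solution at a fixed time remains correlated with the Fourier modes of $X$ at frequency $1/\e$. This rules out convergence in probability.

\subsection{Related works and motivations}

\textbf{Subcritical equations.} The closest results are \cite{CM24,CM26}, which extend the case $d=3$ treated in \cite{CC23,CCHS24} in connection with Yang--Mills theory. The introduction of \cite{CM26} mentions the renormalisation problem for $A^{2k}$ and refers to Mirsajjadi's thesis for a discussion. Quadratic non-linearities of zero spatial mean are studied in \cite{BCR20} through the second Picard iterate. In \cite{Che24}, Gaussian data with correlated components are shown to make the spatial mean of the solution diverge, which is the type of divergence that $c_\e$ removes. Counterterms on a spatial boundary appear for singular SPDEs in \cite{GH22}; ours lives on the boundary $t=0$.

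\medskip\noindent
\textbf{Spectral gap methods.} The use of a spectral gap in place of diagrams comes from \cite{LOTT24,HS24}, and \cite{CM26} applies it to each Picard iterate. Malliavin estimates on the solution itself are used for critical and supercritical reaction-diffusion equations in \cite{CD25,PY26}. Our condition $\delta>\kappa$ is analogous to complementary Young regularity for rough paths, which is combined with the Poincar\'e inequality in \cite{GK23}. Besov--Morrey spaces were introduced for parabolic equations in \cite{KY94}.

\medskip\noindent
\textbf{Variance blow-up.} It is well known that stochastic objects may diverge before criticality is reached; see \cite{CQ02,BCR20,OO21,LLOT25}. In particular, $d=7/2$ corresponds to the Hurst index $1/4$ of \cite{CQ02}. Theorem~\ref{thm:poly} shows that this obstruction is inherited by the solution, whatever the counterterm, and that it is the only one.

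\subsection{Notations and preliminaries}

We write $\CC$ and $\CC^1$ for the continuous and the continuously differentiable functions from $\T^n$ to $E$. For $\gamma>0$, the H\"older--Besov space $\CC^{-\gamma}$ carries the equivalent norm $\sup_{r\le1}r^{\gamma/2}|\CP_rf|_\infty$. Single bars $|\cdot|_{L^p}$ refer to $\T^n$ and double bars $\|\cdot\|_{L^p}$ to the probability space. We set $\mathring Z=Z-\E Z$. The heat kernel is $G_t$, and $\CP_t\star g=\int_0^t\CP_{t-s}g_s\mrd s$.

Let $\CB_T$ be the space of continuous $u\colon(0,T]\to\CC^1$ with $\|u\|_{0;T}<\infty$. A solution with initial condition in $\CC$ is an element of $\CB_T$ which satisfies Duhamel's formula; it is unique by the usual contraction argument. For the limit $A$ in Theorem~\ref{thm:main}, Duhamel's formula holds from every positive time, so $A$ is smooth if $F$ is.

The norm $|f|_{\CM^a}$ is translation invariant and monotone in $|f|$. Hence convolution with a measure acts on $\CM^a$ with norm at most its total variation. Furthermore,
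\begin{equation}\label{eq:Morrey}
|f|_{\CM^a}\le|f|_\infty\;,\qquad|\CP_rf|_\infty\lesssim r^{-a/2}|f|_{\CM^a}\quad(0<r\le2)\;.
\end{equation}

\section{Deterministic well-posedness}\label{sec:det}

The bounds of Assumption~\ref{ass:F} persist when $\beta$ or $\delta$ is decreased. In this section we fix $\beta\in(0,2)$, $\bar k\in[0,\beta]$ and $\nu>0$ such that
\begin{equation}\label{eq:param}
\text{these bounds hold with $\beta$ and $\delta=\bar k+2\nu$}\;,\qquad\beta+2\nu\le1\ \text{ if }H\ne0\;.
\end{equation}
A pair $(a,k)$ is \emph{admissible} if $0\le k\le\bar k$ and $k\le a\le\beta$. We work on an interval $(0,\tau]$ with $\tau\le1$ and write $\|\cdot\|_\gamma=\|\cdot\|_{\gamma;\tau}$. Constants do not depend on $\tau$ or on the admissible pair.

We truncate \eqref{eq:A} in a way that retains the divergence structure. Define, for $1\le i\le n$,
\[
H^0=\sum_{j=1}^nH_j'(u)\sfp_j\;,\quad K^0_t=1-\CP_t\;,\qquad H^i=t^{-1/2}H_i(u)\;,\quad K^i_t=t^{1/2}\partial_i\CP_t\;,
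\]
so that $\dv H(u)=\sum_{i=0}^nK_t^iH^i(t,u,Du)$. For $r\ge0$ and all $i$,
\begin{equation}\label{eq:K}
\CP_rK_t^i\text{ is convolution with a measure of total variation}\lesssim(t/(r+t))^{1/2}\;.
\end{equation}
Let $\zeta\colon E\times E^n\to[0,1]$ be smooth and radial, supported in the open unit ball, and equal to $1$ on the ball of radius $\frac12$. For $\Phi\in\{F,H^0,\dots,H^n\}$ and $u\in\CC^1$, set
\[
\Phi_t^\sharp(u)=\zeta\big(t^{\beta/2}u,t^{(\beta+1)/2}Du\big)\,\Phi(t,\cdot,u,Du)\;,\qquad
\CN_t(u)=F_t^\sharp(u)+\sum_{i=0}^nK^i_t(H^i)_t^\sharp(u)\;.
\]
If $\br{u}_t\le\frac12t^{-\beta/2}$ on $\T^n$, then $\CN_t(u)$ is the non-linearity of \eqref{eq:A}, and we say that the cut-off is \emph{inactive}.

The rescaling \eqref{eq:rescaled} turns each $H^i$ into $t^{(1-\beta)/2}$ times a fixed quadratic form. So, with $\delta_F=\delta$ and $\delta_{H^i}=1-\beta$, the chain rule gives the pointwise bounds
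\begin{equation}\label{eq:pointwise}
\begin{aligned}
|(\Phi_t^\sharp)'(u)w|&\lesssim t^{\delta_\Phi/2-1}\br{w}_t\;,\\
|(\Phi_t^\sharp)'(u)w-(\Phi_t^\sharp)'(\bar u)w|&\lesssim t^{\delta_\Phi/2-1}\br{w}_t\;t^{\beta/2}\br{u-\bar u}_t
\end{aligned}
\end{equation}
for all $u,\bar u,w\in\CC^1$. In particular,
\begin{equation}\label{eq:Lip}
|\CN_t(0)|_\infty\lesssim t^{\nu-1}\;,\qquad|\CN_t(u)-\CN_t(\bar u)|_\infty\lesssim t^{\nu-1}|\br{u-\bar u}_t|_\infty\;.
\end{equation}
Solutions and sources of the linearised equation are measured by
\begin{align*}
\|w\|_{a,k}&=\|w\|_a+\sup_{t\le\tau}t^{k/2}|\br{w_t}_t|_{\CM^a}\;,\\
[g]_{a,k}&=\sup_{s\le\tau,\ 0\le r\le2}s^{1-\nu}\big\{(r+s)^{a/2}|\CP_rg_s|_\infty+(r+s)^{k/2}|\CP_rg_s|_{\CM^a}\big\}\;.
\end{align*}
By \eqref{eq:Morrey}, $\|w\|_k\le\|w\|_{k,k}\le2\|w\|_k$ and $\|w\|_{a,k}\le2\|w\|_0$.

\begin{theorem}\label{thm:det}
Let $\tau$ be sufficiently small. For every $y\in\CC$, the equation $u=\CP y+\CP\star\CN(u)$ has a unique solution $u=S(y)\in\CB_\tau$. The map $S\colon\CC\to\CB_\tau$ is Lipschitz and continuously differentiable. Writing $\Gamma(y)=\CN(S(y))$, for admissible $(a,k)$ and $y,\bar y,h,z,\bar z\in\CC$ one has
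\begin{gather}
[\Gamma'(y)h]_{a,k}\lesssim|h|_{a,k}\;,\qquad[\Gamma'(y)h-\Gamma'(\bar y)h]_{a,k}\lesssim\|S(y)-S(\bar y)\|_\beta\,|h|_{a,k}\;,\label{eq:Gamma}\\
\|S(y+z)-S(y)-S(\bar y+\bar z)+S(\bar y)\|_0\lesssim|z-\bar z|_\infty+|z|_\infty\|S(y)-S(\bar y)\|_\beta\;.\label{eq:shift}
\end{gather}
\end{theorem}

The proof rests on the following linear estimates.

\begin{lemma}\label{lem:lin}
For admissible $(a,k)$ and $u,\bar u,w\in\CB_\tau$,
\begin{gather}
\|\CP h\|_{a,k}\lesssim|h|_{a,k}\;,\qquad\|\CP\star g\|_{a,k}\lesssim\tau^\nu[g]_{a,k}\;,\label{eq:Schauder}\\
[\CN'(u)w]_{a,k}\lesssim\|w\|_{a,k}\;,\qquad[\CN'(u)w-\CN'(\bar u)w]_{a,k}\lesssim\|u-\bar u\|_\beta\|w\|_{a,k}\;.\label{eq:mult}
\end{gather}
\end{lemma}

\begin{proof}
Let $(W,\omega)$ be either $(L^\infty,a)$ or $(\CM^a,k)$. We have $|D\CP_tf|_W\lesssim t^{-1/2}|\CP_{t/2}f|_W$, which gives the first bound. Since $(t-s)/2+s\ge t/2$, it also gives
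\[
|\br{\CP_{t-s}g_s}_t|_W\lesssim(t/(t-s))^{1/2}s^{\nu-1}t^{-\omega/2}[g]_{a,k}\;,
\]
and integration over $s\in(0,t)$ proves the second.

For \eqref{eq:mult}, let $\|w\|_{a,k}=1$. Consider first $f_s=(F_s^\sharp)'(u_s)w_s$. Because $\delta\ge k+2\nu$, \eqref{eq:pointwise} yields $|f_s|_\infty\lesssim s^{\nu-1-a/2}$ and $|f_s|_{\CM^a}\lesssim s^{\nu-1}$. By \eqref{eq:Morrey},
\[
|\CP_rf_s|_\infty\lesssim s^{\nu-1}\min\{s^{-a/2},r^{-a/2}\}\;,\qquad|\CP_rf_s|_{\CM^a}\lesssim s^{\nu-1}\;,
\]
so $[f]_{a,k}\lesssim1$. Next let $H\ne0$ and $f_s=K_s^i((H^i)_s^\sharp)'(u_s)w_s$. Then $\omega\le\beta<1$, so \eqref{eq:K} and \eqref{eq:pointwise} give
\begin{equation}\label{eq:Hgain}
|\CP_rf_s|_W\lesssim\Big(\frac s{r+s}\Big)^{1/2}s^{\frac{1-\beta}2-1-\frac\omega2}\le s^{\frac{1-\beta}2-\nu}\,s^{\nu-1}(r+s)^{-\omega/2}\;.
\end{equation}
This proves the first bound in \eqref{eq:mult}. The second follows in the same way from the second line of \eqref{eq:pointwise}.
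\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
By Lemma~\ref{lem:lin}, we can take $\tau$ so small that, for all $u$ and all admissible $(a,k)$,
\begin{equation}\label{eq:quarter}
w\mapsto\CP\star\CN'(u)w\quad\text{has norm at most $\tfrac14$ for $\|\cdot\|_{a,k}$ and for $\|\cdot\|_k$}\;.
\end{equation}
The case $a=k=0$, with \eqref{eq:Lip} and \eqref{eq:mult}, shows that $u\mapsto\CP\star\CN(u)$ is a continuously differentiable contraction of $\CB_\tau$. The first assertions follow from the contraction principle and the implicit function theorem.

Let $u=S(y)$ and $w=S'(y)h\in\CB_\tau$, and define $\bar u,\bar w$ likewise from $\bar y$. Then $w=\CP h+\CP\star\CN'(u)w$, so $\|w\|_{a,k}\lesssim|h|_{a,k}$. Since $\Gamma'(y)h=\CN'(u)w$, the first bound in \eqref{eq:Gamma} follows. The difference $g=\Gamma'(y)h-\Gamma'(\bar y)h$ satisfies
\[
w-\bar w=\CP\star g\;,\qquad g=\CN'(u)(w-\bar w)+(\CN'(u)-\CN'(\bar u))\bar w\;.
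\]
By \eqref{eq:quarter} and Lemma~\ref{lem:lin}, first $\|w-\bar w\|_{a,k}$ and then $[g]_{a,k}$ are bounded by a multiple of $\|u-\bar u\|_\beta|h|_{a,k}$.

As $S$ is Lipschitz, it suffices to prove \eqref{eq:shift} for $z=\bar z$. Now let $w=S(y+z)-u$ and $\bar w=S(\bar y+z)-\bar u$. Then $\|w\|_0\lesssim|z|_\infty$ and
\[
w-\bar w=\CP\star\int_0^1\big(\CN'(u+\lambda w)-\CN'(\bar u+\lambda w)\big)w\mrd\lambda+\CP\star\big(\CN(\bar u+w)-\CN(\bar u+\bar w)\big)\;.
\]
In $\|\cdot\|_0$, the first term is $O(\|u-\bar u\|_\beta|z|_\infty)$ and the second is at most $\frac14\|w-\bar w\|_0$.
\end{proof}

\section{Probabilistic estimates}\label{sec:prob}

In this section and the next, Assumptions~\ref{ass:X} and~\ref{ass:F} are in force. We take $\nu\in(0,1)$ so small that \eqref{eq:param} holds with
\[
\beta=\alpha+\nu<2\;,\qquad\bar k=\kappa+\nu\;.
\]
We compare $X^\e$ with $\bar\chi^{\bar\e}*X$, where $\bar\chi$ is a possibly different mollifier, and mark with a bar all objects built from the latter field. Let $\sfd=|\e-\bar\e|$ if $\chi=\bar\chi$, and $\sfd=\e+\bar\e$ otherwise. Finally, set $\|u\|_\gamma^+=\|u\|_\gamma+\sup_{t\le\tau}|u_t|_{\CC^{-\gamma}}$.

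\begin{theorem}\label{thm:prob}
Let $\tau$ be sufficiently small. For each $\e$ there is a unique $c_\e\in\CC$ such that
\begin{equation}\label{eq:c}
c_\e=-\int_0^\tau\E\,\Gamma_s(X^\e+c_\e)\mrd s\;.
\end{equation}
Let $v=v^\e=S(X^\e+c_\e)$ and $\mu^\e=\E v^\e$. For every $\gamma>\alpha$ and all sufficiently large $p$, uniformly in $\e,\bar\e\in(0,1]$,
\[
\|\mu^\e-\bar\mu^{\bar\e}\|_\alpha\lesssim\sfd^{\nu/3}\;,\qquad\E\big(\|(v-\mu^\e)-(\bar v-\bar\mu^{\bar\e})\|_\gamma^+\big)^p\lesssim\sfd^2\;.
\]
\end{theorem}

We prove this after three lemmas. The first is standard.

\begin{lemma}\label{lem:SG}
The variable $|X^\e|_\infty$ has all moments. Let $f(X)=\Phi(X^\e,\bar\chi^{\bar\e}*X)$, where $\Phi$ is Lipschitz and continuously differentiable on $\CC\times\CC$. Then $\|\mathring f\|_{L^p}\le C\||f'|_\theta\|_{L^p}$ for $p\ge2$ and $\theta>0$, where $C$ depends only on $p$ and the constant in \eqref{eq:SG}.
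\end{lemma}

\begin{proof}
By mollification, \eqref{eq:SG} holds for Lipschitz $\CC^1$ functions $f$ of finitely many evaluations. For bounded $f$ and $p>2$, applying it to $|\mathring f|^{p/2}$ gives
\[
\|\mathring f\|_{L^p}^p\le\|\mathring f\|_{L^{p/2}}^p+C\|\mathring f\|_{L^p}^{p-2}\||f'|_\theta\|_{L^p}^2\;.
\]
We interpolate $L^{p/2}$ between $L^1$ and $L^p$ and use \eqref{eq:SG} once more to obtain the claimed inequality. Boundedness is removed by truncation. In particular, the $L^p$ norms of the Fourier coefficients of $X$ grow at most polynomially, so the Fourier series of $X^\e$ converges in $L^p(\PP;\CC)$. The Fourier truncations of $h\mapsto\chi^\e*h$ converge in operator norm from $|\cdot|_{a,k}$ to $\CC$. The general case therefore follows by dominated convergence.
\end{proof}

The second lemma passes from pointwise moments to norms.

\begin{lemma}\label{lem:Kol}
Let $\gamma>a>0$ and let $p$ be sufficiently large, depending on $n$ and $\gamma-a$. Suppose that random continuous functions $Y$ on $\T^n$ and $g$ on $(0,\tau]\times\T^n$ satisfy
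\[
\|\CP_rY(x)\|_{L^p}\le r^{-a/2}\;,\qquad\|\CP_rg_s(x)\|_{L^p}\le s^{\nu-1}(r+s)^{-a/2}
\]
for all $r\in(0,2]$, $s$ and $x$. Then $\big\|\|\CP Y\|_\gamma^+\big\|_{L^p}\lesssim1$ and $\big\|\|\CP\star g\|_\gamma^+\big\|_{L^p}\lesssim\tau^\nu$, uniformly in $\tau$.
\end{lemma}

\begin{proof}
Let $\lambda=\min\{(\gamma-a)/2,1/4\}$ and $p>\max\{4,n/(2\lambda)\}$, and set
\[
\Xi_s=\sup_{0<r\le2}r^\lambda(r+s)^{a/2}|\CP_rg_s|_\infty\;.
\]
For $r\in[2\varrho,4\varrho]$ one has $|\CP_rg_s|_\infty\lesssim\varrho^{-n/(2p)}|\CP_\varrho g_s|_{L^p}$. Summing over dyadic $\varrho$ gives $\|\Xi_s\|_{L^p}\lesssim s^{\nu-1}$. The same argument bounds $|Y|_{\CC^{-\gamma}}$, which dominates $\|\CP Y\|_\gamma^+$.

For $r\in[0,1]$ and $s<t$,
\[
(r+t)^{\gamma/2}|\br{\CP_{r+t-s}g_s}_t|_\infty\lesssim\Big(\frac{r+t}{r+t-s}\Big)^\lambda\Big(\frac t{t-s}\Big)^{1/2}\Xi_s\le\Big(\frac t{t-s}\Big)^{3/4}\Xi_s\;.
\]
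We integrate in $s$ and apply H\"older's inequality for the measure $\mathrm ds/s$. Since $p>4$,
\[
\|\CP\star g\|_\gamma^+\lesssim\tau^{\nu/2}\Big(\int_0^\tau(s^{1-\nu/2}\Xi_s)^p\,\frac{\mathrm ds}s\Big)^{1/p}\;.
\]
The last factor is $O(\tau^{\nu/2})$ in $L^p(\PP)$.
\end{proof}

The third lemma controls the mean. Its hypothesis allows a source which is not integrable at $s=0$.

\begin{lemma}\label{lem:mean}
Define $(\CK f)_t=\int_0^t(\CP_{t-s}-\CP_t)f_s\mrd s-\int_t^\tau\CP_tf_s\mrd s$. If $|f_s|_\infty\le s^{\nu-1-\beta/2}$, then $\|\CK f\|_\alpha\lesssim\tau^{\nu/2}$.
\end{lemma}

\begin{proof}
The hypothesis reads $|f_s|_\infty\le s^{(\nu-\alpha)/2-1}$. The quantity $\br{(\CP_{t-s}-\CP_t)f_s}_t$ is bounded by a multiple of $(s/t)|f_s|_\infty$ for $s\le t/2$, and of $(t/(t-s))^{1/2}|f_s|_\infty$ for $t/2<s<t$. Since $\alpha<2$, the first integral contributes $O(t^{(\nu-\alpha)/2})$. The second contributes at most a multiple of $t^{-\alpha/2}\int_0^\tau s^{\nu/2-1}\mrd s$.
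\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:prob}]
By \eqref{eq:Lip} and Theorem~\ref{thm:det}, the right-hand side of \eqref{eq:c} is Lipschitz in $c_\e\in\CC$ with constant $O(\tau^\nu)$. This gives existence and uniqueness. Let $y=X^\e+c_\e$ and $g=\Gamma(y)$. Since $X$ is centred, \eqref{eq:c} implies
\begin{equation}\label{eq:split}
\mu^\e=\CK\,\E g\;,\qquad v-\mu^\e=\CP X^\e+\CP\star\mathring g\;.
\end{equation}
Let $Z=\|v-\bar v\|_\beta$, which has all moments because $S$ is Lipschitz. By \eqref{eq:Lip} and Lemma~\ref{lem:mean},
\begin{equation}\label{eq:meandiff}
\|\mu^\e-\bar\mu^{\bar\e}\|_\alpha\lesssim\tau^{\nu/2}\,\E Z\;.
\end{equation}

For the fluctuations we may assume $\gamma\le\beta$. Let $\theta=(\gamma-\alpha)/3$. The pair $(a,k)=(\alpha+2\theta,\kappa+2\theta)$ is admissible and $a<\gamma$. Put $\psi=\chi^\e-\bar\chi^{\bar\e}$. From $\chi^\e*G_s=\int\chi(z)G_s(\cdot-\e z)\mrd z$ we get $|\psi*G_s|_{L^1}\lesssim\min\{1,\sfd s^{-1/2}\}$. Writing $\CP_s(\psi*h)=(\psi*G_{s/2})*\CP_{s/2}h$, we conclude that
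\[
|\psi*h|_{a,k}\lesssim\sfd^\theta\;,\qquad|\bar\chi^{\bar\e}*h|_{a,k}\lesssim1\qquad\text{whenever }|h|_{\alpha+\theta,\kappa+\theta}\le1\;.
\]
The counterterms are deterministic, so the derivative of $g-\bar g$ with respect to $X$ in such a direction $h$ is
\[
\Gamma'(y)(\psi*h)+(\Gamma'(y)-\Gamma'(\bar y))(\bar\chi^{\bar\e}*h)\;.
\]
By the two bounds in \eqref{eq:Gamma}, its norm $[\,\cdot\,]_{a,k}$ is $O(\sfd^\theta+1\wedge Z)$. We apply Lemma~\ref{lem:SG} to $\CP_r(\psi*X)(x)$ and to $\CP_r(g_s-\bar g_s)(x)$, and then use Lemma~\ref{lem:Kol}. For all large $p$ this gives
\begin{equation}\label{eq:fluct}
\big\|\|(v-\mu^\e)-(\bar v-\bar\mu^{\bar\e})\|_\gamma^+\big\|_{L^p}\lesssim\sfd^\theta+\tau^\nu\|1\wedge Z\|_{L^p}\;,
\end{equation}
with a constant which depends on $\gamma$ and $p$ but not on $\tau$.

Take first $\gamma=\beta$, so that $\theta=\nu/3$, and fix one large $p=p_0\ge6/\nu$. Adding \eqref{eq:meandiff} and \eqref{eq:fluct} yields $\|Z\|_{L^{p_0}}\lesssim\sfd^{\nu/3}+\tau^{\nu/2}\|Z\|_{L^{p_0}}$. For small $\tau$ we therefore have $\|Z\|_{L^{p_0}}\lesssim\sfd^{\nu/3}$, and so $\E(1\wedge Z)^p\lesssim\sfd^2$ for all $p\ge p_0$. Substituting these bounds into \eqref{eq:meandiff} and \eqref{eq:fluct}, now for general $\gamma$ and large $p\ge2/\theta$, finishes the proof.
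\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We take $c_\e$, $v^\e$ and $\mu^\e$ from Theorem~\ref{thm:prob}.

\begin{proof}[Proof of \ref{a}, \ref{b} and \ref{c}]
By Theorem~\ref{thm:prob}, $\mu^\e$ converges in $\|\cdot\|_\alpha$ to some $\mu$. The fixed point $c_\e$ is continuous in $\e\in(0,1]$, and hence so is $v^\e\in\CB_\tau$. Kolmogorov's criterion in the variable $\e$ shows that $v^\e-\mu^\e$ is a.s.\ H\"older continuous on $(0,1]$ for $\|\cdot\|_\gamma^+$, with H\"older norm in $L^p(\PP)$, for any $\gamma>\alpha$ and any large $p$. Thus $v^\e-\mu^\e$ converges in $\|\cdot\|^+_\gamma$ a.s.\ and in every $L^p(\PP)$, and $\sup_\e\|v^\e\|_\gamma$ has all moments.

Let $A^\e=S(X^\e+c_\e+y_\e)$. Then $\|A^\e-v^\e\|_0\le K$ for a deterministic $K$, and $A^\e-v^\e$ converges a.s.\ in $\|\cdot\|_0$ by \eqref{eq:shift}. This proves the convergence in \ref{a}, on all of $(0,\tau]$, for the truncated equation. Set
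\[
Y=K+\sup_\e\|v^\e\|_{\alpha+\nu/2}\;,\qquad T=\tau\wedge(1+2Y)^{-4/\nu}\;.
\]
Then $T^{-1}$ has all moments. For $t\le T$ we have $t^{\beta/2}\br{A^\e_t}_t\le t^{\nu/4}Y\le\frac12$, so the cut-off is inactive. Hence $A^\e$ and its limit $A$ solve \eqref{eq:A} on $(0,T]$. Finally, $A^\e_t-\mu^\e_t\to X^\e+y_\e$ in $\CC$ as $t\downarrow0$. The convergence in $\CC^{-\gamma}$ as $\e\downarrow0$ is uniform in $t$, so $A_t-\mu_t\to X+y$.

For \ref{b}, take $\tau$ small enough for both mollifiers. The limits of $v$ and $\bar v$ then agree by Theorem~\ref{thm:prob}, and those of $A^\e$ agree by \eqref{eq:shift}. In the setting of \ref{c}, every translate of $c_\e$ solves \eqref{eq:c}. So $c_\e$ is constant by uniqueness, and $v^\e$ is stationary.
\end{proof}

\begin{proof}[Proof of \ref{d}]
Let $\CR u=-u(\sigma\,\cdot)$ and $\tilde\CN(u)=\CR\CN(\CR u)$. When $\sigma=-1$, the terms containing $H$ are the same in $\CN$ and $\tilde\CN$, because $H$ is even. Since $\zeta$ is radial, \eqref{eq:odd} gives $|\CN_s(u)-\tilde\CN_s(u)|_\infty\lesssim s^{\theta-1}$ for all $u$.

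The function $\tilde v=\CR S(\CR X^\e+c_\e)$ solves $\tilde v=\CP(X^\e-c_\e)+\CP\star\tilde\CN(\tilde v)$. By \eqref{eq:quarter}, $\|v^\e-\tilde v\|_0\lesssim1+|c_\e|$. Moreover $\CR\tilde v$ has the law of $v^\e$, and $b_s^\e=\E\CN_s(v_s^\e)$ is constant in space, so $\E\tilde\CN_s(\tilde v_s)=-b_s^\e$. Therefore
\[
2|b^\e_s|=|\E[\CN_s(v_s^\e)-\tilde\CN_s(\tilde v_s)]|\lesssim s^{\theta-1}+s^{\nu-1}(1+|c_\e|)\;.
\]
Integrating and using \eqref{eq:c}, we see that $c_\e$ is bounded if $\tau$ is small.

Thus $b^\e$ is dominated by an integrable function, and it converges pointwise because $v^\e$ does. Consequently $\mu_t^\e=-\int_t^\tau b_s^\e\mrd s$ converges uniformly on $[0,\tau]$, and $c_\e=\mu_0^\e\to\mu_0$. The claim follows from \ref{a} with $y_\e-c_\e$ in place of $y_\e$.
\end{proof}

\section{Sharpness}\label{sec:sharp}

In this section $X$ is centred Gaussian, $\CH$ is its Cameron--Martin space, and $\nabla$ is the $\CH$-valued Malliavin gradient. We use the following standard facts; see \cite{Jan97,Nua06}. The Poincar\'e inequality $\|\mathring f\|_{L^p}\lesssim\||\nabla f|_\CH\|_{L^p}$ holds for $p\ge2$. For polynomials in $X$ of bounded degree, all $L^p$ norms are equivalent, and convergence in probability implies convergence in $L^2$. If $I$ belongs to the $q$-th homogeneous chaos and $f,\nabla f$ are square integrable, then
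\begin{equation}\label{eq:IBP}
\E\br{\nabla I,\nabla f}_\CH=q\,\E[If]\;.
\end{equation}

\subsection{Necessity of the assumption on the field}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
The Poincar\'e inequality shows that (i) implies (ii), and Theorem~\ref{thm:main} shows that (ii) implies (iii). Assume (iii), and let $a=\alpha+\theta$ and $k=\kappa+\theta$. Consider the Banach space of continuous $V\colon(0,1]\times\T^n\to E$ with norm $\sup_tt^{1-k/2}|V_t|_\infty$. For such $V$, the linear map $E\oplus\R\ni(u,w)\mapsto(0,V_t(x)\cdot u)$ satisfies Assumption~\ref{ass:F} with $\delta=k$. The corresponding solutions $A^\e$ are Gaussian and exist on $(0,1]$. By linearity, their convergence on $(0,T]$ implies convergence in probability in $\|\cdot\|_{a;1}$.

Restrict $\e$ to $\{1,\frac12,\frac13,\dots\}$. Then $\|A^\e\|_{a;1}$ is tight, so the variances of the Gaussian variables $t^{a/2}A_t^\e(x)$ are uniformly bounded. Writing $h^\e=\chi^\e*h$, this means that
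\[
t^{a/2}|\CP_th^\e(x)|+t^{a/2}|\CP_t\star(V\cdot\CP h^\e)(x)|\le K_V
\]
for all $\e,t,x$ and $|h|_\CH\le1$. The uniform boundedness principle, applied in $V$, now gives
\[
t^{a/2}\int_0^ts^{k/2-1}\,\CP_{t-s}|\CP_sh^\e|(x)\mrd s\lesssim1\;.
\]
By Jensen's inequality, $\CP_{t-s}|\CP_sh^\e|$ is non-increasing in $s$. Hence $s^{k/2}r^{a/2}\CP_r|\CP_sh^\e|\lesssim1$ for $r+s\le1$. The range $r,s\le1$ follows because $|\CP_r|\CP_sh^\e||_\infty$ is non-increasing in both $r$ and $s$. Letting $\e\to0$ proves (i).
\end{proof}

\subsection{Polynomial non-linearities}

From now on $X$ is the GFF. We first transfer convergence to the truncated equation.

\begin{lemma}\label{lem:transfer}
Let $S$ be as in Section~\ref{sec:det}, with $\beta>\alpha$. Suppose that a sequence of solutions $A^\e$ of \eqref{eq:A} converges a.s.\ in $\|\cdot\|_{\gamma;T}$ for all $\gamma>\alpha$. Then $S(A_0^\e)$ converges a.s.\ in $\|\cdot\|_{\gamma;\tau}$ for all $\gamma>\alpha$.
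\end{lemma}

\begin{proof}
The sequence is a.s.\ bounded in $\|\cdot\|_{\gamma;T}$ for some $\gamma<\beta$. So there is a random $T'>0$ up to which the cut-off is inactive for every $A^\e$, and $S(A_0^\e)=A^\e$ on $(0,T']$. On $[T',\tau]$, the maps $\CN_t\colon\CC^1\to\CC$ are uniformly Lipschitz, so the truncated solution depends continuously on its value at time $T'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
As $F$ is subcritical and not affine, $\alpha<2$. If $\alpha\le n/2$, then (i) and (ii) follow from subcriticality, and Theorem~\ref{thm:main} applies with $\kappa=0$. So let $\kappa=\alpha-n/2>0$.

A subcritical monomial has at most one gradient factor. If it has one and its degree is $q\ge2$, then $(q-1)\alpha<1$, which forces $q=2$, $n=1$ and $\alpha\in(\frac12,1)$. The non-linearity is therefore
\[
P(A)+\Lambda(DA)+B(A,\partial_xA)+\partial_xH(A)\;,
\]
where $P$ has degree $m$, $\Lambda$ is linear, $B$ is bilinear and antisymmetric, $H$ is a quadratic form, and $B=H=0$ unless $n=1$ and $\alpha<1$. From now on $F$ denotes the sum of the first three terms. Conditions (i) and (ii) say precisely that every monomial of $F$ of degree at least $2$ has gap larger than $\kappa$.

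Suppose that they hold. Such a gap is at most $2-\alpha$, and $\kappa<\alpha$, so $\kappa<1$. If there is no such monomial, then $H\neq0$ and again $\kappa<1$. Affine terms have gap at least $1$. Hence Assumption~\ref{ass:F} holds and Theorem~\ref{thm:main} applies.

Suppose now that (i) or (ii) fails. Then the smallest gap $\delta_*$ in $F$ satisfies $0<\delta_*\le\kappa$. Some non-linear monomial has gap at most $\min\{\kappa,2-\alpha\}<1$, so $\delta_*<1$. Let $F_*$ be the part of $F$ with gap $\delta_*$. It is either the top homogeneous part of $P$ or $B$: a tie would require $(m-2)\alpha=1$, which is impossible for $\alpha\in(\frac12,1)$. Let $q\ge2$ be its degree and $l\in\{0,1\}$ its number of gradient factors, so that $\delta_*=2-l-(q-1)\alpha$. We write $F_*(u)$ for $F_*(u,Du)$.

Choose $\nu>0$ small and set $k=\bar k=\delta_*-3\nu>0$. Choose $\beta>\alpha$ so close to $\alpha$ that \eqref{eq:param} holds and, if $H\ne0$, $1-\beta\ge6\nu$. Assume for contradiction that the equation is renormalisable, with counterterms $c_\e$. By Lemma~\ref{lem:transfer}, along a sequence $\e\downarrow0$, the functions $u=S(X^\e+c_\e)$ converge a.s.\ in $\|\cdot\|_\gamma$ for all $\gamma>\alpha$. Put $L=1/\e$ and $\Psi=\CP X^\e$.

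Let $\rho>0$ be small. We write $U\preccurlyeq V$ if $\|U\|_{L^p}\lesssim L^{C\rho}V$ for every $p<\infty$. Here and below, the constants $C$ in exponents do not depend on $\rho$ or $p$. For instance, equivalence of moments and Sobolev embedding give $\||X^\e|_\infty\|_{L^p}\lesssim L^{\alpha+\rho/2}$.

\medskip\noindent\textbf{Step 1: a high frequency observable.}
Choose $e_0\in E$ with $e_0\cdot F_*\not\equiv0$, and $b>0$ such that $|\hat\chi|\ge\frac12$ on the ball of radius $2qb$. Let $\Pi$ be the Fourier projection onto $\{bL<|\xi|<2qbL\}$. With colons denoting Wick ordering, define
\[
J=\int_0^1\!\int_{\T^n}e_0\cdot{:}F_*(\Pi\Psi_s){:}\mrd x\mrd s\;,\qquad I=\frac J{\E J^2}\;,\qquad h=\chi^\e*\nabla I\;.
\]
The Fourier kernel of $J$ is supported on the $q$-tuples in the annulus with sum zero, whose number is of order $L^{n(q-1)}$. On each tuple, the symmetrised kernel has size of order $L^{q\kappa+l-2}$. Indeed, for $l=0$ the symbol is a fixed non-zero symmetric form. For $l=1$ it is $2\pi i\xi_2\,e_0\cdot B$, which is already symmetric because $\xi_1=-\xi_2$ and $B$ is antisymmetric. Thus
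\begin{equation}\label{eq:varJ}
\E J^2\asymp L^{n(q-1)+2(q\kappa+l-2)}=L^{2(\kappa-\delta_*)}\;,\qquad\|I\|_{L^2}\asymp L^{\delta_*-\kappa}\lesssim1\;.
\end{equation}
The variable $I$ is centred, and for small $\e$ it is independent of any given finite set of Fourier modes. Hence $I\to0$ weakly in $L^2(\PP)$.

For $j\in\CH$ one has $|\chi^\e*j|_{L^2}\lesssim L^\kappa|j|_\CH$. The field $h$ is jointly stationary with $X$, belongs to the $(q-1)$-th chaos, and has frequencies of order $L$. So \eqref{eq:varJ} gives $\|h(x)\|_{L^2}\lesssim L^{\delta_*}$, and $|h|_\infty\preccurlyeq L^{\delta_*}$. Let $\nabla_j$ denote the derivative in the direction $j\in\CH$. In $\nabla_j\nabla_{j'}J$, we bound the two directions in $L^2(\T^n)$ and the remaining Wick polynomial, of degree $q-2$, in $L^\infty$. The time integral contributes $L^{-2}$, so the supremum over unit vectors $j,j'$ is $\preccurlyeq L^{(q-2)\alpha+2\kappa+l-2}=L^{2\kappa-\delta_*-\alpha}$. Dividing by $\E J^2$ and multiplying by $L^\kappa$, we obtain the second of the bounds
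\begin{equation}\label{eq:Dj}
\sup_{|j|_\CH\le1}|\nabla_jX^\e|_{L^2}\lesssim L^{\alpha-n/2}\;,\qquad\sup_{|j|_\CH\le1}|\nabla_jh|_{L^2}\preccurlyeq L^{\delta_*-n/2}\;.
\end{equation}

By stationarity, $e_\e=\int_0^1\E[F_*'(\Psi_s)\CP_sh]\mrd s$ is a constant vector. The Cauchy--Schwarz inequality gives $|e_\e|\lesssim L^{(q-1)\alpha+l+\delta_*-2}=1$. Let $\tilde J=\int_0^1\int e_0\cdot F_*(\Psi_s)\mrd x\mrd s$. Its projection onto the $q$-th chaos of $\Pi X$ is $J$, so \eqref{eq:IBP} gives
\[
e_0\cdot e_\e=\E\br{\nabla I,\nabla\tilde J}_\CH=q\,\E[IJ]=q\;.
\]
Passing to a subsequence, we have $e_\e\to e_*\ne0$.

\medskip\noindent\textbf{Step 2: the first order response.}
We claim that
\begin{equation}\label{eq:claim}
z=\CP\star\CN'(u)\CP h\qquad\text{satisfies}\qquad\E\|z-e_\e\|_k\to0\;.
\end{equation}
We first control the unknown counterterm. The function $\bar u=S(c_\e)$ is deterministic and $\|u-\bar u\|_0\lesssim|X^\e|_\infty$. The event $\Omega_\e=\{|X^\e|_\infty\le L^{\alpha+\rho}\}$ fails with probability smaller than any power of $\e$, and $\sup_\e\|u\|_{\alpha+\rho}$ is a.s.\ finite. Evaluating at a suitable sample, we find $\br{\bar u_s}_s\lesssim s^{-(\alpha+\rho)/2}+L^{\alpha+\rho}$.

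Let $s_1=L^{\rho-2}$ and $R=L^{2\rho}(1+L^{-\alpha-\rho}|X^\e|_\infty)\preccurlyeq1$. Since $u-\bar u-\Psi=\CP\star(\CN(u)-\CN(\bar u))$, we have for $s\le s_1$
\begin{equation}\label{eq:short}
\br{u_s}_s+\br{\bar u_s}_s+\br{\Psi_s}_s\lesssim Rs^{-\frac{\alpha+\rho}2}\;,\qquad\br{u_s-\bar u_s-\Psi_s}_s\lesssim s_1^\nu Rs^{-\frac{\alpha+\rho}2}\;.
\end{equation}
If $\rho$ is small, then $s^{\beta/2}\br{u_s}_s\to0$ uniformly on $\Omega_\e$ and for $s\le s_1$, so the cut-off plays no role there.

We now compare $z$ with $\CP\star g$, where $g_s=\mathbf 1_{s\le s_1}F_*'(\bar u_s+\Psi_s)\CP_sh$.
\begin{itemize}
\item By \eqref{eq:short}, a monomial $\Phi$ with gap $\delta'$ satisfies $|\Phi'(u_s)\CP_sh|\lesssim R^Cs^{\delta'/2-1-C\rho}|h|_\infty$ for $s\le s_1$. These times therefore contribute $\preccurlyeq L^{\delta_*-\delta'}$ in the norm $\|\cdot\|_0$. This is small for all terms of $F-F_*$.
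\item The same computation gives $\|\CP\star g\|_0\preccurlyeq1$. By the second bound in \eqref{eq:short}, it also shows that replacing $u$ with $\bar u+\Psi$ in $F_*'$ causes an error $\preccurlyeq L^{-2\nu}$.
\item By \eqref{eq:Hgain} and \eqref{eq:Schauder} with $a=k$, the terms containing $H$, restricted to $s\le s_1$, contribute at most a multiple of $s_1^{(1-\beta)/2-\nu+k/2}|h|_\infty\preccurlyeq L^{-\nu}$ in the norm $\|\cdot\|_k$.
\item The times $s>s_1$ are negligible, since $\CP_sh$ decays like $e^{-cL^2s}$. The complement of $\Omega_\e$ is negligible, since $\|z\|_0\lesssim|h|_\infty$.
\end{itemize}
Hence $\E\|z-\CP\star g\|_k\to0$ if $\rho$ is small.

It remains to estimate $\|\CP\star g-e_\e\|_k$. Owing to the weight $t^{k/2}$, the times $t\le1/L$ contribute $\preccurlyeq L^{-k/2}$. Consider $t>1/L$. The terms of $F_*'(\bar u_s+\Psi_s)$ which contain $\bar u$ have degree less than $q-1$ in $X$, so they are orthogonal to $h$. Thus $\CP_t\star\E g$ is a constant which differs from $e_\e$ by $o(1)$. For the fluctuation, let $r=1/(4L)$. By \eqref{eq:Dj} and \eqref{eq:short},
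\[
\sup_{|j|_\CH\le1}|\CP_r\nabla_jg_s|_\infty\lesssim L^{n/4}\sup_{|j|_\CH\le1}|\nabla_jg_s|_{L^2}\preccurlyeq L^{\delta_*-n/4}s^{\delta_*/2-1-C\rho}\;.
\]
By the Poincar\'e inequality, $|\CP_r\mathring g_s(x)|$ obeys the same bound. Since $t-s-r\ge t/2$, we conclude, taking $p$ large, that
\[
\sup_{t>1/L}|\br{\CP_t\star\mathring g}_t|_\infty\lesssim L^{n/(2p)}\int_0^{s_1}|\CP_r\mathring g_s|_{L^p}\mrd s\preccurlyeq L^{-n/4}\;.
\]
This proves \eqref{eq:claim} once $\rho$ is small enough.

\medskip\noindent\textbf{Step 3: the contradiction.}
Let $w=S'(X^\e+c_\e)h$. The remainder $\tilde w=w-\CP h-e_\e$ solves
\[
\tilde w=(z-e_\e)+\CP\star\CN'(u)(\tilde w+e_\e)\;.
\]
By \eqref{eq:quarter}, $\|\tilde w\|_k\le\frac43\|z-e_\e\|_k+\frac13\tau^{k/2}|e_\e|$. At time $\tau$ this gives $|w_\tau-e_\e|_\infty\le\frac13|e_\e|+o(1)$, where $o(1)$ tends to zero in $L^1(\PP)$. The variables $f_\e=e_*\cdot u_\tau(0)$ converge a.s.\ to some $f$, and $\br{\nabla I,\nabla f_\e}_\CH=e_*\cdot w_\tau(0)$. By \eqref{eq:IBP},
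\[
\liminf_{\e\downarrow0}\,q\,\E[I\arctan f_\e]=\liminf_{\e\downarrow0}\,\E\Big[\frac{e_*\cdot w_\tau(0)}{1+f_\e^2}\Big]\ge\frac23|e_*|^2\,\E\Big[\frac1{1+f^2}\Big]>0\;.
\]
But $I\to0$ weakly and $\arctan f_\e$ converges strongly in $L^2(\PP)$, so the left-hand side is zero.
\end{proof}

\subsection{Divergent counterterms and the critical dimension}

\begin{proof}[Proof of Proposition~\ref{prop:needed}]
(a) Let $c_\e$ first be given by \eqref{eq:c}, and let $v=\lim v^\e$. By \eqref{eq:split}, \eqref{eq:Gamma} with $(a,k)=(\beta,\bar k)$, and Lemma~\ref{lem:SG},
\[
\|(v_s-\mu_s-\CP_sX)(0)\|_{L^2}\lesssim s^{\nu-\beta/2}=o(s^{-\alpha/2})\qquad\text{as }s\downarrow0\;.
\]
The Gaussian variable $\CP_sX(0)$ has variance of order $s^{-\alpha}$, and $\mu_s$ is deterministic. So $|v_s(0)|\gtrsim s^{-\alpha/2}$ with probability at least $\frac12$ for small $s$. The cut-off is inactive for $v_s$ with probability tending to $1$, and $\CN\ge0$. Hence $\E\CN_s(v_s)\gtrsim s^{-m\alpha/2}\ge s^{-1}$ for small $s$. Fatou's lemma in \eqref{eq:c} gives $c_\e\to-\infty$.

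Now let $\tilde c_\e$ be any constants as in Definition~\ref{def:ren}. For $z\in\R$, \eqref{eq:quarter} implies $\|S(y+z)-S(y)-z\|_0\le|z|/3$, and so
\[
|\tilde c_\e-c_\e|\le\tfrac32|S(X^\e+\tilde c_\e)_\tau-v^\e_\tau|_\infty\;.
\]
By Lemma~\ref{lem:transfer}, every sequence $\e\downarrow0$ has a subsequence along which the right-hand side converges a.s. Therefore $\tilde c_\e-c_\e$ stays bounded as $\e\downarrow0$.

(b) The solutions are global and are cubic polynomials in $X$. Convergence on $(0,T]$ would imply convergence at time $1$ in probability, and thus in $L^2(\PP)$. Fix $\xi\in\Z^n\setminus\{0\}$. By Gaussian integration by parts, the covariance of the $\xi$-th Fourier coefficients of $A_1^{\e,(2)}$ and $X^{(1)}$ is a fixed non-zero multiple of
\[
\hat\chi(\e\xi)\int_0^1\!\int_{\T^n}\E\big[A_s^{\e,(1)}(x)^2\big]\mrd x\mrd s\;.
\]
Whatever the counterterm, the integrand is at least $\Var\CP_sX^{\e,(1)}(x)$, whose limit is of order $1/s$. By Fatou's lemma the covariance diverges, a contradiction.
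\end{proof}

\appendix
\section{Examples of random fields}\label{app}

As in \cite{CM24}, the GFF on $\T^n$ in dimension $d$ is the centred Gaussian field with covariance $(-\Delta)^{(d-n-2)/2}$ on functions of mean zero. We allow any $n\ge1$ and $d>2$, and take independent components in an orthonormal basis of $E$.

\begin{proposition}
Let $\alpha\in(0,2)$. A centred field $X$ satisfies Assumption~\ref{ass:X} in each of the following cases.
\begin{enumerate}[label=(\alph*)]
\item $X$ satisfies \eqref{eq:SG} with $|f'(X)|_\theta$ replaced by the dual norm of $L^{n/\alpha}$, where $\alpha<n$, and $\kappa=0$. This is the spectral gap inequality of \cite{CM26}.
\item $X$ is Gaussian, $|\E[X(x)\otimes X(y)]|\lesssim|x-y|^{-2\alpha}$ with $2\alpha<n$, and $\kappa=0$.
\item $X$ is the GFF in dimension $d=2\alpha+2$, and $\kappa=(\alpha-n/2)_+$.
\end{enumerate}
\end{proposition}

\begin{proof}
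The smoothing estimate $|\CP_r|f||_\infty\lesssim r^{-n/(2q)}|f|_{L^q}$ gives $|h|_{\alpha,0}\lesssim|h|_{L^{n/\alpha}}$, which proves (a). For (b) and (c), by the Gaussian Poincar\'e inequality it suffices to bound $|h|_{\alpha,\kappa}$ for $h$ in the Cameron--Martin unit ball.

In case (b), $|h(\phi)|^2\le\E X(\phi)^2\lesssim\iint|\phi(y)||\phi(z)||y-z|^{-2\alpha}\mrd y\mrd z$. Take $\phi=\CP_s\psi$ with $|\psi|\le G_r(x-\cdot)$, so that $|\phi|\le G_{r+s}(x-\cdot)$. The supremum over $\psi$ gives
\[
\big(\CP_r|\CP_sh|(x)\big)^2\lesssim\int_{\T^n}G_{2(r+s)}(y)|y|^{-2\alpha}\mrd y\lesssim(r+s)^{-\alpha}\;.
\]
This bounds the second term of $|h|_{\alpha,0}$ and, letting $r\downarrow0$, the first.

In case (c), $h$ lies in a bounded subset of the Sobolev space $H^{n/2-\alpha}$. If $\alpha<n/2$, this space embeds into $L^{n/\alpha}$ and we conclude as in (a). If $\alpha\ge n/2$, then $|\CP_sh|_{L^2}\lesssim s^{-\kappa/2}$. The smoothing estimate with $q=2$ then gives $|\CP_sh|_\infty\lesssim s^{-\alpha/2}$ and $|\CP_sh|_{\CM^\alpha}\lesssim s^{-\kappa/2}$.
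\end{proof}

\begin{thebibliography}{CCHS24}
\small

\bibitem[BCR20]{BCR20} D.~Bl\"omker, G.~Cannizzaro and M.~Romito. Random initial conditions for semi-linear PDEs. \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{150} (2020), 1533--1565.

\bibitem[CC23]{CC23} S.~Cao and S.~Chatterjee. The Yang--Mills heat flow with random distributional initial data. \emph{Comm. Partial Differential Equations} \textbf{48} (2023), 209--251.

\bibitem[CCHS24]{CCHS24} A.~Chandra, I.~Chevyrev, M.~Hairer and H.~Shen. Stochastic quantisation of Yang--Mills--Higgs in 3D. \emph{Invent. Math.} \textbf{237} (2024), 541--696.

\bibitem[CD25]{CD25} B.~Castillo and A.~Dunlap. McKean--Vlasov limits of scaling-critical reaction-diffusion equations with random initial data. Preprint (2025).

\bibitem[Che24]{Che24} I.~Chevyrev. Norm inflation for a non-linear heat equation with Gaussian initial conditions. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} \textbf{12} (2024), 1745--1768.

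\bibitem[CM24]{CM24} I.~Chevyrev and H.~Mirsajjadi. Local well-posedness of subcritical non-linear heat equations with Gaussian initial data. arXiv:2410.11638.

\bibitem[CM26]{CM26} I.~Chevyrev and H.~Mirsajjadi. Subcritical non-linear heat equations via spectral gap. arXiv:2608.28317.

\bibitem[CQ02]{CQ02} L.~Coutin and Z.~Qian. Stochastic analysis, rough path analysis and fractional Brownian motions. \emph{Probab. Theory Related Fields} \textbf{122} (2002), 108--140.

\bibitem[GH22]{GH22} M.~Gerencs\'er and M.~Hairer. Boundary renormalisation of SPDEs. arXiv:2110.03656.

\bibitem[GK23]{GK23} P.~Gassiat and T.~Klose. Gaussian rough paths lifts via complementary Young regularity. arXiv:2311.04312.

\bibitem[HS24]{HS24} M.~Hairer and R.~Steele. The BPHZ theorem for regularity structures via the spectral gap inequality. \emph{Arch. Ration. Mech. Anal.} \textbf{248} (2024), Paper No.~9.

\bibitem[Jan97]{Jan97} S.~Janson. \emph{Gaussian Hilbert spaces}. Cambridge University Press, 1997.

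\bibitem[KY94]{KY94} H.~Kozono and M.~Yamazaki. Semilinear heat equations and the Navier--Stokes equation with distributions in new function spaces as initial data. \emph{Comm. Partial Differential Equations} \textbf{19} (1994), 959--1014.

\bibitem[LLOT25]{LLOT25} G.~Li, J.~Li, T.~Oh and N.~Tzvetkov. Probabilistic well-posedness of dispersive PDEs beyond variance blowup I: Benjamin--Bona--Mahony equation. arXiv:2509.02344.

\bibitem[LOTT24]{LOTT24} P.~Linares, F.~Otto, M.~Tempelmayr and P.~Tsatsoulis. A diagram-free approach to the stochastic estimates in regularity structures. \emph{Invent. Math.} \textbf{237} (2024), 1469--1565.

\bibitem[Nua06]{Nua06} D.~Nualart. \emph{The Malliavin calculus and related topics}, 2nd ed. Springer, 2006.

\bibitem[OO21]{OO21} T.~Oh and M.~Okamoto. Comparing the stochastic nonlinear wave and heat equations: a case study. \emph{Electron. J. Probab.} \textbf{26} (2021).

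\bibitem[PY26]{PY26} C.~Piernot and K.~Ying. Central limit theorem for the Allen--Cahn equation with supercritical random initial conditions. arXiv:2604.08623.

\end{thebibliography}
\end{document}
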